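\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jq}{\langle q\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric ergodicity with Coulomb interactions]{A short proof of geometric
ergodicity for Langevin dynamics with Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Langevin dynamics of $N$ confined particles in $\R^d$, $d\ge2$,
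with Coulomb repulsion. Lu and Mattingly showed that its law approaches the
Boltzmann--Gibbs measure at an exponential rate in a weighted total variation
distance. We give a short proof, which also shows that the weight can be taken to
be exactly $e^{aH}$, where $H$ is the energy and $a>0$ is any number below the
inverse temperature. The Lyapunov function differs from $e^{aH}$ by a bounded
factor, and all collisions are handled at once by the convexity of the Euclidean
norm. No hypoelliptic theory is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
Let $d\ge2$, $N\ge2$ and $n=Nd$. The positions $q=(q_1,\dots,q_N)\in\R^n$ and
momenta $p=(p_1,\dots,p_N)\in\R^n$ of $N$ particles in $\R^d$ evolve by
\begin{equation}\label{eq:sde}
dq=p\,dt,\qquad dp=-\gamma p\,dt-\nabla U(q)\,dt+\sigma\,dB,
\qquad \sigma^2=2\gamma/\beta .
\end{equation}
Here $B$ is a standard Brownian motion in $\R^n$, $\gamma>0$ is the friction and
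$\beta>0$ is the inverse temperature. The potential energy and the Hamiltonian are
\[
U(q)=\sum_{i=1}^N V(q_i)+\frac1N\sum_{i<j}K(q_i-q_j),\qquad
H(q,p)=\frac12|p|^2+U(q),
\]
where $V$ confines the particles and
\[
K(z)=-\log|z|\quad(d=2),\qquad K(z)=|z|^{2-d}\quad(d\ge3).
\]
We write $\pi$ for the probability measure with density proportional to
$e^{-\beta H}$. The main theorem of Lu and Mattingly \cite{LM} says that
\eqref{eq:sde} converges to $\pi$ exponentially fast, in total variation with a
weight $e^{aH+o(H)}$, for every $a\in(0,\beta)$. Our purpose is to give a simpler
proof of that theorem.

\subsection{Motivation and related problems}
The position marginal of $\pi$ is a Coulomb gas. For $d=2$, quadratic $V$ and a
suitable temperature, it is the eigenvalue law of the Ginibre ensemble.
Discretizations of \eqref{eq:sde} are used to sample such gases \cite{CF}, and the
rate of convergence to $\pi$ is a basic question for these algorithms. The
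corresponding first order dynamics in the plane is studied in \cite{BCF}.

\subsection{Discussion of earlier work and of the proof}
Harris' theorem \cite{HaM} reduces the problem to a Lyapunov function and a
minorization on its sublevel sets. For regular potentials, Lyapunov functions are
obtained by adding to the energy a cross term in $p$ and $q$ \cite{MSH,Ta,Wu}.
Herzog and Mattingly \cite{HeM} treated singular potentials for which
$|\nabla^2U|$ is negligible against $|\nabla U|^2$ when $U$ is large. The $L^2$
results of \cite{CHSG,CGP} assume a condition of the same kind. It fails for the
planar Coulomb kernel.

Lu and Mattingly reached all $d\ge2$ with a cross term that combines $p\cdot q$
and $p\cdot\nabla\Phi(q)$, where
\begin{equation}\label{eq:Phi}
\Phi(q)=\sum_{i<j}|q_i-q_j| .
\end{equation}
Their construction has since been adapted to jump noise \cite{BFW} and to
equations with memory \cite{DN}; see also \cite{DNT} for multiplicative noise. We
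keep these two building blocks, and Harris' theorem. The three steps that carry
the work are done differently.

\begin{enumerate}
\item \emph{Collisions.} In \cite[Lemma 4.2]{LM}, a sum over triples of particles
is symmetrized and then estimated by a case analysis on the angles of a triangle.
We group the terms by pairs instead. Each term then has the right sign by the
one-line identity \eqref{eq:mono}.

\item \emph{The drift inequality.} In \cite{LM} the cross term is unbounded, and
the errors it creates are absorbed by tuning several parameters against each
other. We use a bounded cross term. The errors are then bounded, and there is
one parameter, which is given by a formula.

\item \emph{Minorization and uniqueness.} In \cite{LM} these rest on
H\"ormander's theorem and the support theorem, with the details referred to
\cite{HeM}. We derive the minorization and the invariance of $\pi$ from a single
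Girsanov formula. Uniqueness then follows from the convergence.
\end{enumerate}

Several of the devices have precedents. Cross terms $p\cdot G(q)$ with a bounded
field $G$ go back to Wu \cite{Wu}, for regular potentials. A bounded increasing
function of a cross term is used for the bouncy particle sampler in \cite{DGM},
and the pure weight $e^{aH}$ is used for oscillator chains in \cite{RT}. The
inequality \eqref{eq:mono} is the monotonicity of the gradient of the norm.
Positivity arguments of this type are classical for repulsive many-body systems
\cite{La} and in interaction Morawetz estimates \cite{CKSTT}. Girsanov's theorem
is used to compare Langevin dynamics with a Gaussian process in \cite{Wu}, and
together with Gaussian bridges in \cite{FHGP}. For singular forces, another way to
avoid H\"ormander's theorem is developed in \cite{GLNW}.

\subsection{Plan of the paper}
Section~\ref{sec:setup} contains the assumptions and statements.
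Section~\ref{sec:example} motivates the Lyapunov function on one particle and is
not used in the proofs. Section~\ref{sec:general} constructs it in general, and
Section~\ref{sec:proof} proves the theorem. Other kernels are discussed in
Section~\ref{sec:ext}.

\section{Set-up and main results}\label{sec:setup}

The letters $c$ and $C$ denote positive constants that may change from line to
line. They may depend on the model and on $a$, but not on the state or on time.

\begin{assumption}\label{ass:V}
The potential $V$ belongs to $C^2(\R^d)$. There are $c_1,c_2,M>0$, and for each
$\eta>0$ a constant $M_\eta$, such that for all $z\in\R^d$
\[
V(z)\ge c_1|z|^2-M,\qquad z\cdot\nabla V(z)\ge c_2V(z)-M,\qquad
|\nabla V(z)|\le\eta V(z)+M_\eta .
\]
\end{assumption}

\begin{rem}
This is \cite[Assumptions 2.1]{LM} without the requirement $V\ge0$ and without the
upper bound on $z\cdot\nabla V$. The words ``twice differentiable'' there are
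understood as $C^2$, which is how they are used in \cite[Section 3.2]{LM}.
\end{rem}

The configuration space and the state space are
\[
\mD=\{q\in\R^n: q_i\ne q_j\text{ for } i\neq j\},\qquad \X=\mD\times\R^n .
\]
We write $x=(q,p)$, and on $\mD$ we set
\[
r_{ij}=|q_i-q_j|,\qquad e_{ij}=\frac{q_i-q_j}{r_{ij}},\qquad \jq=(1+|q|^2)^{1/2}.
\]
A continuous function on $\mD$ or $\X$ is called \emph{coercive} if its sublevel
sets are compact. Such a function is bounded below. A relatively closed subset of
$\mD$ is compact exactly when $|q|$ and all the $1/r_{ij}$ are bounded on it.

\begin{lem}\label{lem:basic}
The set $\mD$ is open and connected, $H$ is coercive, and $e^{-bH}$ is integrable
on $\X$ for every $b>0$.
\end{lem}

\begin{proof}
The complement of $\mD$ is a finite union of subspaces of codimension $d\ge2$,
which gives the first claim. The function $K(z)+|z|$ is nonnegative and tends to
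infinity as $z\to0$. Since $\frac1N\sum_{i<j}r_{ij}\le\frac{c_1}2|q|^2+C$,
\[
H\ge\frac12|p|^2+\frac{c_1}2|q|^2
+\frac1N\sum_{i<j}\big(K(q_i-q_j)+r_{ij}\big)-C .
\]
This gives the other two claims.
\end{proof}

\begin{prop}\label{prop:exist}
For each $x\in\X$, equation \eqref{eq:sde} has a unique strong solution $(x_t)$
with $x_0=x$. Almost surely it stays in $\X$ for all $t\ge0$.
\end{prop}

Let $P_tf(x)=\E_xf(x_t)$ be the transition semigroup, and let $\nu P_t$ be the law
of $x_t$ when $x_0$ has law $\nu$. The generator is
\[
\mL=p\cdot\nabla_q-\nabla U\cdot\nabla_p-\gamma p\cdot\nabla_p
+\frac\gamma\beta\Delta_p .
\]
For measurable $W\ge0$, let $\mathscr P_W$ be the set of probability measures on
$\X$ that integrate $W$, with the distance
\[
\rho_W(\nu_1,\nu_2)=\sup_{|\varphi|\le1+W}\int\varphi\,d(\nu_1-\nu_2)
=\int(1+W)\,d|\nu_1-\nu_2| .
\]

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:V}, $\pi$ is the only invariant probability measure of
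\eqref{eq:sde}. Let $a\in(0,\beta)$ and $W=e^{aH+\Psi}$, where $\Psi$ is any
bounded measurable function, for instance $\Psi=0$. Then $\pi\in\mathscr P_W$, and
there are $C,\lambda>0$ such that
\begin{equation}\label{eq:main}
\rho_W(\nu P_t,\pi)\le Ce^{-\lambda t}\rho_W(\nu,\pi)
\qquad\text{for all }\nu\in\mathscr P_W\text{ and }t\ge0 .
\end{equation}
\end{thm}

\begin{rem}
Theorem 2.5 of \cite{LM} asserts the same conclusion for some $W\in C^2(\X)$ with
$\Psi=o(H)$ as $H\to\infty$. It is therefore contained in the case $\Psi=0$. The
function $\Psi$ built in \cite{LM} includes a fixed multiple of $p\cdot q$. For
quadratic $V$ this has the same order as $H$ along the rays $p=q\to\infty$, so the
bounded corrector also repairs the $o(H)$ claim in that case.
\end{rem}

The main ingredient is the following.

\begin{prop}\label{prop:lyap}
For each $a\in(0,\beta)$ there are a bounded function $\Psi\in C^2(\X)$ and a
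constant $C_0>0$ such that $W=e^{aH+\Psi}$ satisfies $\mL W\le-W+C_0$.
\end{prop}

\section{Construction of the Lyapunov function: a one-particle example}
\label{sec:example}

For any $U$ and any smooth vector field $G$, the energy and the cross term
$\psi=p\cdot G(q)$ satisfy
\begin{equation}\label{eq:LH}
\mL H=-\gamma|p|^2+\frac{\gamma n}\beta,\qquad
\mL\psi=p\cdot(\nabla G)p-G\cdot\nabla U-\gamma\psi .
\end{equation}
The energy dissipates when $|p|$ is large. The cross term supplies the missing
dissipation if $G\cdot\nabla U$ is large wherever $U$ is. The price is the term
$p\cdot(\nabla G)p$, for which only an upper bound is needed.

Take one particle repelled by the origin, so that $U(q)=V(q)+K(q)$ on
$\R^d\setminus\{0\}$. The field $q-q/|q|$ points outward at infinity and inward
near the origin, so it points uphill in both regions. Its derivative is singular,
but it is at most the identity because $|q|$ is convex. This is the mechanism of
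\cite{LM}.

We now make two changes. First we divide the field by $\jq$. It becomes bounded,
and $G\cdot\nabla U$ still tends to infinity in both regions. Then we replace
$\psi$ by $\arctan\psi$. This weakens the gain by the factor $1/(1+\psi^2)$, which
does no harm: the gain is needed only where $p$ is bounded, and there $\psi$ is
bounded too.

\section{Construction of the Lyapunov function: general case}\label{sec:general}

For $N$ particles we replace $|q|$ by the convex function $\Phi$ of
\eqref{eq:Phi}, which is smooth on $\mD$. Define
\[
u_i=\nabla_{q_i}\Phi=\sum_{l\ne i}e_{il},\qquad F=q-\nabla\Phi,\qquad
G=\frac F{\jq}.
\]

\begin{lem}\label{lem:G}
The field $G$ has the following properties on $\mD$.
\begin{enumerate}
\item[(i)] $G$ is bounded.
\item[(ii)] $p\cdot(\nabla G)p\le\Lambda|p|^2$ for all $p\in\R^n$, where
$\Lambda=1+\sup|G|$.
\item[(iii)] $G\cdot\nabla U$ is coercive.
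\end{enumerate}
\end{lem}

We first deduce the drift inequality, and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Put $\delta=\frac12\gamma a(1-a/\beta)>0$ and $\eps=\delta/\Lambda$, and let
\[
\psi=p\cdot G(q),\qquad \Psi=\eps\arctan\psi,\qquad W=e^{aH+\Psi}.
\]
We use the chain rule
$\mL\chi(f)=\chi'(f)\mL f+\frac\gamma\beta\chi''(f)|\nabla_pf|^2$. Both $G$ and
$\psi/(1+\psi^2)$ are bounded, so \eqref{eq:LH} and (ii) give
\begin{gather*}
\mL\Psi=\frac{\eps\,\mL\psi}{1+\psi^2}
-\frac{2\eps\gamma}\beta\,\frac{\psi|G|^2}{(1+\psi^2)^2}
\le\delta|p|^2-\eps\,\frac{G\cdot\nabla U}{1+\psi^2}+C,\\
|\nabla_p(aH+\Psi)|^2=a^2|p|^2+\frac{2a\eps\psi}{1+\psi^2}
+\frac{\eps^2|G|^2}{(1+\psi^2)^2}\le a^2|p|^2+C .
\end{gather*}
Since $-\gamma a+\gamma a^2/\beta=-2\delta$, it follows that
\begin{equation}\label{eq:drift}
\frac{\mL W}W=a\mL H+\mL\Psi+\frac\gamma\beta|\nabla_p(aH+\Psi)|^2
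\le C-\delta|p|^2-\eps\,\frac{G\cdot\nabla U}{1+\psi^2}.
\end{equation}
Consider the closed subset $A=\{\mL W\ge-W\}$ of $\X$. By (iii), $G\cdot\nabla U$
is bounded below, so \eqref{eq:drift} bounds $|p|$ on $A$. By (i), $\psi$ is then
bounded on $A$, and \eqref{eq:drift} now bounds $G\cdot\nabla U$ from above on
$A$. By (iii) again, $A$ is compact. The continuous function $\mL W+W$ is bounded
on $A$ and negative elsewhere, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Part (i) holds because $|u_i|\le N$. Part (ii) follows from $\nabla^2\Phi\ge0$:
\[
p\cdot(\nabla G)p=\frac{|p|^2-p\cdot(\nabla^2\Phi)p}{\jq}
-\frac{(p\cdot G)(p\cdot q)}{\jq^2}\le(1+|G|)\,|p|^2 .
\]

For (iii), let $i,j,l$ be distinct. Since $q_i-q_j=r_{il}e_{il}-r_{jl}e_{jl}$,
\begin{equation}\label{eq:mono}
(q_i-q_j)\cdot(e_{il}-e_{jl})=(r_{il}+r_{jl})(1-e_{il}\cdot e_{jl})\ge0 .
\end{equation}
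Now $u_i-u_j=2e_{ij}+\sum_{l\ne i,j}(e_{il}-e_{jl})$, and therefore
\begin{equation}\label{eq:expand}
e_{ij}\cdot(u_i-u_j)\ge2 .
\end{equation}
In words, moving along $\nabla\Phi$ separates every pair at speed at least $2$,
wherever the other particles are.

We have $\nabla K(z)=-\kappa z/|z|^d$ with $\kappa=\max(1,d-2)$, so
\begin{equation}\label{eq:FU}
F\cdot\nabla U=\sum_i(q_i-u_i)\cdot\nabla V(q_i)
+\frac\kappa N\sum_{i<j}\frac{e_{ij}\cdot(u_i-u_j)-r_{ij}}{r_{ij}^{\,d-1}} .
\end{equation}
By Assumption~\ref{ass:V} with $\eta=c_2/(2N)$, each term of the first sum is at
least $\frac{c_2}2V(q_i)-C\ge c|q_i|^2-C$. By \eqref{eq:expand}, each term of the
second sum is at least $(2-r)r^{1-d}$, with $r=r_{ij}$. This is at least $1/r$ if
$r\le1$ and at least $-1$ if $r\ge1$, hence at least $1/r-2$ in both cases.
Dividing by $\jq$, we obtain
\[
G\cdot\nabla U\ge c\jq+\frac c{\jq}\sum_{i<j}\frac1{r_{ij}}-C .
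\]
An upper bound on $G\cdot\nabla U$ thus bounds first $|q|$, and then every
$1/r_{ij}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section $W$ and $C_0$ are those of Proposition~\ref{prop:lyap}. The
function $W$ is coercive, because $H$ is coercive and $\Psi$ is bounded.

\subsection{Proof of Proposition~\ref{prop:exist}}
The coefficients of \eqref{eq:sde} are locally Lipschitz on $\X$. For $R>W(x)$
there is thus a unique strong solution up to the time $\tau_R$ at which $W(x_t)$
first reaches $R$. It\^o's formula and Proposition~\ref{prop:lyap} give
\[
\E_x\big[e^{t\wedge\tau_R}W(x_{t\wedge\tau_R})\big]\le W(x)+C_0e^t .
\]
Hence $\mathbf P_x(\tau_R\le t)\le(W(x)+C_0e^t)/R$, and $\tau_R\to\infty$ almost
surely as $R\to\infty$. This proves the proposition. By Fatou's lemma we also get
\begin{equation}\label{eq:PW}
P_tW\le e^{-t}W+C_0,\qquad t\ge0 .
\end{equation}

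\subsection{Proof of Theorem~\ref{thm:main}}
The next proposition uses only that $U\in C^2(\mD)$, that $\mD$ is open and
connected, and that solutions stay in $\X$.

\begin{prop}\label{prop:density}
For every $t>0$ we have $\pi P_t=\pi$. Moreover
$P_t(x,dy)=k_t(x,y)\,dy$, where $k_t$ is strictly positive and lower
semicontinuous on $\X\times\X$.
\end{prop}

\begin{proof}
Let $\Omega$ be the space of paths $\omega=(q,p)$ with $q\in C^1([0,t];\R^n)$ and
$p=\dot q$, with the uniform norm. Let $\Omega_\X$ be the open subset of paths
that stay in $\X$. Let $X^x\in\Omega$ be the free motion $dq=p\,ds$,
$dp=\sigma\,dB$ started at $x\in\R^{2n}$.

\emph{Step 1: the Girsanov formula.} For $x\in\X$ and measurable $f\ge0$,
\begin{equation}\label{eq:girsanov}
P_tf(x)=\E\big[f(X^x_t)\,Z(X^x)\big],
\end{equation}
where $Z=0$ outside $\Omega_\X$, and on $\Omega_\X$
\[
\sigma^2\log Z=-\int_0^t(\gamma p+\nabla U)\cdot dp
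-\frac12\int_0^t|\gamma p+\nabla U|^2\,ds .
\]
Indeed, the drift is bounded on $\{W\le R\}$. Girsanov's theorem for the stopped
drift, with uniqueness up to $\tau_R$, gives \eqref{eq:girsanov} with both sides
restricted to paths that stay in $\{W<R\}$. Now let $R\to\infty$, using monotone
convergence and Proposition~\ref{prop:exist}.

Along the free motion,
\begin{gather*}
\int_0^tp\cdot dp=\Big[\frac{|p|^2}2\Big]_0^t-\frac{n\sigma^2t}2,\qquad
\int_0^tp\cdot\nabla U\,ds=[U]_0^t,\\
\int_0^t\nabla U\cdot dp=[p\cdot\nabla U]_0^t-\int_0^tp\cdot(\nabla^2U)p\,ds .
\end{gather*}
Since $\gamma/\sigma^2=\beta/2$, we may therefore take, on $\Omega_\X$,
\begin{gather*}
Z(\omega)=\exp\Big(\frac\beta2\big(H(\omega_0)-H(\omega_t)\big)+S(\omega)\Big),\\
S=\frac{\gamma nt}2-\frac1{\sigma^2}[p\cdot\nabla U]_0^t
+\frac1{\sigma^2}\int_0^t\Big(p\cdot(\nabla^2U)p-\frac{\gamma^2}2|p|^2
-\frac12|\nabla U|^2\Big)ds .
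\end{gather*}
This version of $Z$ is continuous and positive on the open set $\Omega_\X$ and
zero elsewhere. In particular it is lower semicontinuous on $\Omega$.

\emph{Step 2: invariance.} Write $\bar x=(q,-p)$, and consider the time reversal
$\omega_s\mapsto\overline{\omega_{t-s}}$. It preserves $\Omega_\X$ and $S$. Hence
it preserves $J(\omega)=e^{-\beta H(\omega_0)}Z(\omega)$, extended by zero outside
$\Omega_\X$.

It also preserves the measure $\int_{\R^{2n}}\mathbf P(X^x\in\cdot)\,dx$ on
$\Omega$. To see this, note that the reversal of $X^x$ is the free motion started
at $\overline{X^x_t}$ and driven by the Brownian motion $B_t-B_{t-s}$, and that
for fixed $B$ the map $x\mapsto\overline{X^x_t}$ preserves Lebesgue measure.
Consequently
\[
\int e^{-\beta H}P_tf\,dx=\int\E\big[f(X^x_t)J(X^x)\big]dx
=\int f(\bar x)\,\E J(X^x)\,dx=\int fe^{-\beta H}dx .
\]
The last equality uses $\E Z(X^x)=P_t1(x)=1$ and $H(\bar x)=H(x)$.

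\emph{Step 3: the density.} The vector $X^x_t$ is a nondegenerate Gaussian, with a
density $g_t(x,y)$ that is positive and jointly continuous. Let $h_z\in\Omega$ be
the conditional mean of $X^0$ given $X^0_t=z$. It is linear in $z\in\R^{2n}$. By
Gaussian regression $X^x-h_{X^x_t}$ is independent of $X^x_t$. So the law of $X^x$
given $X^x_t=y$ is that of
\[
X^{x,y}=X^x+h_{y-X^x_t},
\]
and \eqref{eq:girsanov} yields the density
\[
k_t(x,y)=g_t(x,y)\,\E Z(X^{x,y}).
\]
For fixed $B$, the path $X^{x,y}$ depends continuously on $(x,y)$. Hence $k_t$ is
lower semicontinuous by Fatou's lemma.

Finally let $x,y\in\X$. Since $\mD$ is open and connected, some path
$\omega\in\Omega_\X$ joins $x$ to $y$. Wiener measure has full support, so $X^x$
lies in any given neighborhood of $\omega$ with positive probability. If that
neighborhood is small, then $y-X^x_t$ is small too, and $X^{x,y}\in\Omega_\X$.
Thus $k_t(x,y)>0$.
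\end{proof}

We use Harris' theorem in the following form.

\begin{thm}[{\cite[Theorem 1.3]{HaM}}]\label{thm:harris}
Let $P$ be a Markov kernel and let $W\ge0$ be measurable, with
$PW\le\theta W+L$ for some $\theta\in(0,1)$ and $L>0$. Suppose that there are
$R>2L/(1-\theta)$, $\alpha\in(0,1)$ and a probability measure $\mu$ such that
$P(x,\cdot)\ge\alpha\mu$ whenever $W(x)\le R$. Then there are $b>0$ and
$\bar\alpha\in(0,1)$ such that
$\rho_{bW}(\nu_1P,\nu_2P)\le\bar\alpha\,\rho_{bW}(\nu_1,\nu_2)$ for all
$\nu_1,\nu_2\in\mathscr P_W$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $W$ by a function bounded above and away from zero does not change
$\mathscr P_W$, and changes $\rho_W$ by a bounded factor. It is therefore enough to
treat the $W$ of Proposition~\ref{prop:lyap}. Lemma~\ref{lem:basic}, applied with
the exponent $\beta-a$, shows that $\pi\in\mathscr P_W$.

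We apply Theorem~\ref{thm:harris} to $P_1$. The drift condition is \eqref{eq:PW}.
For large $R$ the set $\mathcal C=\{W\le R\}$ is compact and has positive volume.
By Proposition~\ref{prop:density}, $k_1$ is bounded away from zero on
$\mathcal C\times\mathcal C$. So the minorization holds with $\mu$ the uniform law
on $\mathcal C$. Iterating, and using $\pi P_1=\pi$, we get
\[
\rho_W(\nu P_m,\pi)\le C\bar\alpha^m\rho_W(\nu,\pi),\qquad m=0,1,2,\dots
\]
By \eqref{eq:PW} we have $P_s(1+W)\le(1+C_0)(1+W)$. Hence $P_s$ increases
$\rho_W$ by at most the factor $1+C_0$. Writing $t=m+s$ with $0\le s<1$ gives
\eqref{eq:main} with $\lambda=-\log\bar\alpha$.

The choice $\nu=\delta_x$ shows that $P_tf(x)\to\pi(f)$ for all $x\in\X$ and all
bounded measurable $f$. If $\pi'$ is an invariant probability measure, dominated
convergence gives $\pi'(f)=\pi'(P_tf)\to\pi(f)$. Hence $\pi'=\pi$.
\end{proof}

\section{Extensions and outlook}\label{sec:ext}

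The inequality \eqref{eq:expand} does not involve the kernel. As a result,
Theorem~\ref{thm:main} holds for every $K(z)=\phi(|z|)$ with
$\phi\in C^2(0,\infty)$ and
\[
\phi(0+)=+\infty,\qquad \phi'(0+)=-\infty,\qquad \sup_{r\ge1}r|\phi'(r)|<\infty .
\]
Only two points need checking. In Lemma~\ref{lem:basic}, replace $K(z)+|z|$ by
$K(z)+C(1+|z|)$. In \eqref{eq:FU}, the contribution of a pair becomes
\[
-\frac1N\,\phi'(r_{ij})\big(e_{ij}\cdot(u_i-u_j)-r_{ij}\big),
\qquad\text{where }2\le e_{ij}\cdot(u_i-u_j)\le2N .
\]
This is at least $|\phi'(r_{ij})|/N$ for small $r_{ij}$, and it is bounded when
$r_{ij}$ stays away from zero. So $G\cdot\nabla U$ is again coercive.

The same Lyapunov function thus covers the logarithmic kernel, the Riesz kernels
$|z|^{-s}$ for all $s>0$, and the Lennard-Jones kernel. The proof also applies to
these kernels for $d=1$, with $\mD$ replaced by the convex set
$\{q_1<\dots<q_N\}$ and $\pi$ conditioned on it.

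We have not tracked how the constants depend on $N$. The minorization constant is
obtained by compactness, so, as in \cite{LM}, the rate $\lambda$ is not explicit.

\end{document}
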